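\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A cubic polynomial and $\ell_1$-copies]{A cubic polynomial and the perturbation of $\ell_1$-copies in duals of JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peralta and Pfitzner showed that $n$ functionals on a JB$^*$-triple which span $\ell_1(n)$ up to a sufficiently small error $\delta$ are normed up to $\eps$ by orthogonal elements, and lie within $\eps$ of orthogonal functionals. We give a short direct proof based on the polynomial $3t-t^3$. The orthogonal elements are disjointly supported functions of a single element, and one may take $\delta=10^{-5}n^{-3}\eps^2$. The two companion theorems on infinite sequences are then deduced.
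\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}\noindent
Normalized functions in $L^1$ span $\ell_1$ isometrically exactly when their supports are disjoint, and Dor \cite{Dor} proved that this fact is stable: an almost isometric $\ell_1$-basis is close to a disjoint one. Pfitzner \cite{Pfi02} obtained results of this kind for preduals of von Neumann algebras and duals of C$^*$-algebras.\smallskip

For JB$^*$-triples the isometric statement is due to Friedman and Russo \cite[Lem.\ 2.3]{FriRu87}, and its stability to Peralta and Pfitzner \cite[Th.\ 3.6]{PePf}. According to the latter theorem, if $\varphi_1,\ldots,\varphi_n$ span $\ell_1(n)$ $(1-\delta)$-isomorphically in the dual of a JB$^*$-triple $E$, where $\delta=\delta(n,\eps)$, then there are orthogonal norm-one elements $a_j\in E$ with $\varphi_j(a_j)>1-\eps$, and the $\varphi_j$ are $\eps$-close to orthogonal functionals.\smallskip

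The proof in \cite{PePf}, the only one we know of, has three stages. Two exactly orthogonal functionals are treated by means of the strong$^*$-topology, the Kaplansky density theorem and estimates for Bergmann operators from \cite{FerPe09}. Two almost $L$-orthogonal functionals are reduced to that case by an ultraproduct, the Friedman--Russo result and a lifting theorem for orthogonal pairs. An induction on $n$ follows, which uses open tripotents and a lemma of Becerra Guerrero and Rodr\'{\i}guez Palacios \cite[Lem.\ 2.2]{BeRo03}, itself obtained with ultraproducts. No value of $\delta$ results.\smallskip

Section \ref{sec 3} contains a proof which needs none of these tools. It rests on the functional calculus of one element and on the Peirce rules. We write down an element $x\in E$ and distinct numbers $t_1,\ldots,t_n$ such that $x/t_j$ lies on a line through two points of the unit ball at which $\varphi_j$ is almost $1$. The function $\re\varphi_j(3w-\{w,w,w\})$ is almost $2$ between these points. Being a cubic polynomial along the line, it is still almost $2$ at $x/t_j$. This forces $\varphi_j$ to be almost $1$ on a bump function of $x$ located at $t_j$, and disjoint bumps are orthogonal. The same polynomial yields an explicit form of the lemma from \cite{BeRo03}, which completes the proof of Theorem \ref{t main}. The Friedman--Russo result comes out as the case of zero error.\smallskip

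Some of the ingredients have predecessors. A norm-one functional which equals $1$ at a norm-one element $w$ acts on the functions of $w$ as evaluation at $1$ (see \cite[Prop.\ 2.5]{Pe13}); Lemma \ref{l line} carries an approximate form of this beyond the unit ball. Expanding odd powers of $a+ty$ by the Peirce rules, as in Lemma \ref{l Peirce}, goes back to \cite[Prop.\ 1]{FriRu85}. The polynomial $(3t-t^3)/2$ is familiar from the Newton--Schulz iteration for the polar decomposition.\smallskip

In Section \ref{sec 4}, which is not needed for the main theorem, we deduce the two results on infinite sequences \cite[Th.\ 4.1 and 4.2]{PePf}. There we keep the strategy of \cite{Pfi02,PePf}, but can dispense with prehilbertian seminorms and compact tripotents.

\section{Preliminaries}\label{sec 2}\noindent
The facts in this section are standard; a general reference is \cite{Chu}.\smallskip

A \emph{JB$^*$-triple} is a complex Banach space $E$ with a continuous product $\{x,y,z\}=L(x,y)z$, linear and symmetric in $x,z$ and conjugate linear in $y$, such that
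\begin{equation}\label{eq Jordan}
L(x,y)\{a,b,c\}=\{L(x,y)a,b,c\}-\{a,L(y,x)b,c\}+\{a,b,L(x,y)c\}
\end{equation}
and such that each $L(x,x)$ is hermitian, with non-negative spectrum and norm $\norm{x}^2$. We put $Q(x)y=\{x,y,x\}$. By \cite[Cor.\ 3]{FriRu86},
\begin{equation}\label{eq norm}
\norm{\{x,y,z\}}\leq\norm{x}\norm{y}\norm{z}.
\end{equation}
A \emph{JBW$^*$-triple} is a JB$^*$-triple $W$ with a predual $W_*$. Its product is separately weak$^*$-continuous. The bidual of a JB$^*$-triple $E$ is a JBW$^*$-triple containing $E$ as a subtriple \cite[Th.\ 3.3.9, Cor.\ 3.3.5]{Chu}.\smallskip

If $e=\{e,e,e\}$ is a \emph{tripotent}, then $E$ is the direct sum of the eigenspaces $E_i(e)$ of $L(e,e)$ for the eigenvalues $i/2$, $i=0,1,2$. The corresponding projections $P_i(e)$ are contractive. They are polynomials in $L=L(e,e)$, hence weak$^*$-continuous on a JBW$^*$-triple, and we have $P_0(e)=I-3L+2L^2$ and $P_2(e)=Q(e)^2$. With $E_i(e)=\{0\}$ for $i\notin\{0,1,2\}$, the \emph{Peirce rules} read
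\begin{gather*}
\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\\
\{E_2(e),E_0(e),E\}=\{E_0(e),E_2(e),E\}=\{0\}
\end{gather*}
(see \cite[\S1]{FriRu85}).\smallskip

A finite or infinite sequence $(x_m)$ in the closed unit ball of a Banach space \emph{spans $\ell_1(n)$, or $\ell_1$, $\rho$-isomorphically} if $\norm{\sum\alpha_mx_m}\geq\rho\sum|\alpha_m|$ for all finitely supported scalar sequences $(\alpha_m)$. It \emph{spans $\ell_1$ almost isometrically} if for each $\rho<1$ some tail spans $\ell_1$ $\rho$-isomorphically.\medskip

\noindent{\sc Functional calculus}.
The closed subtriple $E_x$ generated by $x\in E$ is isometrically triple isomorphic to $C_0(\Omega)$ for some $\Omega\subseteq(0,\norm{x}]$, with $x$ corresponding to the function $t\mapsto t$ \cite[1.15]{Kaup}. This defines $f(x)\in E_x$ for every continuous $f$ on $[0,\infty)$ with $f(0)=0$, and
\begin{equation}\label{eq calculus}
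\norm{f(x)}\leq\max\{|f(t)|:0\leq t\leq\norm{x}\}.
\end{equation}
For $\lambda>0$ we have $f(x/\lambda)=g(x)$, where $g(t)=f(t/\lambda)$. If $E$ is a subtriple of a JBW$^*$-triple $W$, the odd roots of $x$ converge weak$^*$ to the \emph{range tripotent} $r(x)\in W$, and $E_x\subseteq W_2(r(x))$. Unless otherwise stated, $r(x)$ is taken in $W=E^{**}$.\medskip

\noindent{\sc Orthogonality}.
Elements $a,b\in E$ are \emph{orthogonal}, $a\perp b$, if $L(a,b)=0$. The relation is symmetric, and it is equivalent to each of
\[
\{a,a,b\}=0,\qquad E_a\perp E_b,\qquad r(a)\perp r(b),\qquad b\in E_0^{**}(r(a))
\]
\cite[Lem.\ 1]{BFGMP}. In particular it does not depend on the ambient triple, the set $a^\perp=\{b\in E:b\perp a\}$ is a closed subtriple, and
\begin{equation}\label{eq disjoint}
fg=0\quad\Longrightarrow\quad f(x)\perp g(x).
\end{equation}
Orthogonal elements satisfy $\norm{a+b}=\max\{\norm a,\norm b\}$ \cite[Lem.\ 1.3]{FriRu85}.\smallskip

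The \emph{support} of a norm-one $\varphi\in W_*$ is the unique tripotent $e$ such that $\varphi=\varphi P_2(e)$ and $\varphi$ is a faithful state of the JBW$^*$-algebra $W_2(e)$ \cite[Prop.\ 2]{FriRu85}. Functionals are \emph{orthogonal} if their supports are. Evaluation on combinations of the supports shows that orthogonal norm-one functionals span $\ell_1$ isometrically. If $\varphi=\varphi P_2(u)$ for some tripotent $u$, then by uniqueness the support of $\varphi$ is that of $\varphi|_{W_2(u)}$, so it lies in $W_2(u)$. Hence, for tripotents $u,v$ and norm-one $\varphi,\psi\in W_*$,
\begin{equation}\label{eq functionals}
\varphi=\varphi P_2(u),\quad\psi=\psi P_2(v),\quad u\perp v\quad\Longrightarrow\quad\varphi\perp\psi.
\end{equation}

\section{Quantitative $L$-orthogonality in the dual of a JB$^*$-triple}\label{sec 3}\noindent
Let $p(t)=3t-t^3$, so that $p(w)=3w-\{w,w,w\}$ for $w$ in a JB$^*$-triple $E$. Given $\varphi\in E^*$ with $\norm\varphi\leq1$ and $\eta\geq0$, consider the convex set and the function
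\[
S(\varphi,\eta)=\{w\in E:\norm w\leq1,\ \re\varphi(w)\geq1-\eta\},\qquad D(w)=2-\re\varphi(p(w)).
\]
Since $|p|\leq2$ on $[0,2]$, and $\norm{\{w,w,w\}}\leq1$ on the unit ball, we have
\begin{equation}\label{eq D}
D(w)\geq0\ \text{ if }\norm w\leq2,\qquad\quad D(w)\leq3\eta\ \text{ if }w\in S(\varphi,\eta).
\end{equation}
Our bump functions are obtained by cutting off the top of $p$. For $0<\kappa\leq1$ let
\[
f_\kappa(t)=\kappa^{-1}\max\{p(t)-2+\kappa,\,0\}\qquad(t\geq0).
\]
From $2-p(t)=(t-1)^2(t+2)$ we see that $0\leq f_\kappa\leq1$ and that $f_\kappa(t)=0$ unless $|t-1|<\sqrt{\kappa/2}$.

\begin{lemma}\label{l line}
Let $u,v\in S(\varphi,\eta)$ and $w=u+s(u-v)$, where $0\leq s\leq\frac13$. Then $\re\varphi(f_\kappa(w))\geq1-24\eta/\kappa$.
\end{lemma}

\begin{proof}
The function $q(k)=D(u+ks(v-u))$ is a polynomial of degree at most three in the real variable $k$. For $k=0,1,2,3$ the argument of $D$ lies on the segment $[u,v]$, so $0\leq q(k)\leq3\eta$ by \eqref{eq D}. The fourth difference of $q$ vanishes, whence
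\[
D(w)=q(-1)=4q(0)-6q(1)+4q(2)-q(3)\leq24\eta.
\]
Now $\norm w\leq\frac53$, and on $[0,\frac53]$ the function $p-\kappa f_\kappa=\min\{p,2-\kappa\}$ takes its values in $[0,2-\kappa]$. By \eqref{eq calculus},
\[
2-24\eta\leq\re\varphi(p(w))\leq\kappa\re\varphi(f_\kappa(w))+2-\kappa.\qedhere
\]
\end{proof}

\begin{proposition}\label{p elements}
Let $\eta\geq0$, and let $\varphi_1,\ldots,\varphi_n\in E^*$ and $z_1,\ldots,z_n\in E$ have norm at most one and satisfy
\begin{equation}\label{eq signs}
\re(\varphi_1+\cdots+\varphi_k-\varphi_{k+1}-\cdots-\varphi_n)(z_k)\geq n-\eta\qquad(k=1,\ldots,n).
\end{equation}
Then there are mutually orthogonal $b_1,\ldots,b_n$ in the closed unit ball of $E$ with $\re\varphi_j(b_j)\geq1-300n^2\eta$ for all $j$.
\end{proposition}

\begin{proof}
Put
\[
x=z_1+\cdots+z_n+4nz_n,\quad t_j=5n+2-2j,\quad\kappa=\frac2{25n^2},\quad b_j=f_\kappa(x/t_j).
\]
Then $\norm{b_j}\leq1$. Since $3n<t_j\leq5n$, the function $f_\kappa(t/t_j)$ vanishes outside $(t_j-1,t_j+1)$. These intervals are disjoint, so the $b_j$ are orthogonal by \eqref{eq disjoint}.

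Fix $j$. Each of the $n$ signed terms in \eqref{eq signs} is at most $1$, and therefore at least $1-\eta$. Thus $S(\varphi_j,\eta)$ contains $z_k$ for $k\geq j$ and $-z_k$ for $k<j$. Grouping the summands of $x$ accordingly, we find by convexity $u,v\in S(\varphi_j,\eta)$ with $x=(5n+1-j)u-(j-1)v$ (take $v=u$ if $j=1$). In other words,
\[
\frac{x}{t_j}=u+s(u-v),\qquad s=\frac{j-1}{t_j}\leq\frac13.
\]
Lemma \ref{l line} gives $\re\varphi_j(b_j)\geq1-24\eta/\kappa=1-300n^2\eta$.
\end{proof}

\noindent
To pass from elements to functionals we use \eqref{eq D} once more. For $P_2(e)$, the next lemma is an explicit version of \cite[Lem.\ 2.2]{BeRo03}.

\begin{lemma}\label{l Peirce}
Let $e$ be a tripotent in a JB$^*$-triple $E$, let $P$ be $P_2(e)$ or $P_0(e)$, and let $\varphi\in E^*$, $\norm\varphi\leq1$. Then $\norm{\varphi-\varphi P}\leq14\sqrt{1-\norm{\varphi P}}$.
\end{lemma}

\begin{proof}
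We may assume $\varphi P\neq0$. Let $1-\norm{\varphi P}<\eta\leq1$. As $P$ is contractive, there is $a\in P(E)\cap S(\varphi,\eta)$. By the Peirce rules, $Q(a)$ vanishes on $\ker P$ and $L(a,a)$ leaves $\ker P$ invariant.

Let $v\in\ker P$, $\norm v\leq1$. Since $\norm{L(a,a)}\leq1$, the Neumann series provides $y\in\ker P$ with $\norm y\leq1$ and $3y-2\{a,a,y\}=v$. For $t=\sqrt\eta$ we have
\[
p(a+ty)=p(a)+tv-t^2\bigl(2\{y,y,a\}+\{y,a,y\}\bigr)-t^3\{y,y,y\}.
\]
Hence \eqref{eq D} and \eqref{eq norm} give
\[
0\leq D(a+ty)\leq3\eta-t\re\varphi(v)+4t^2,
\]
that is, $\re\varphi(v)\leq7\sqrt\eta$. Since $\norm{I-P}\leq2$, we get $\norm{\varphi-\varphi P}\leq14\sqrt\eta$. Let $\eta$ decrease to $1-\norm{\varphi P}$.
\end{proof}

\noindent
We arrive at \cite[Th.\ 3.6]{PePf}, together with its normal version \cite[Cor.\ 3.8]{PePf}.

\begin{theorem}\label{t main}
For $n\in\mathbb N$ and $0<\eps\leq1$ put $\delta(n,\eps)=10^{-5}n^{-3}\eps^2$. Let $E$ be a JB$^*$-triple and let $\varphi_1,\ldots,\varphi_n\in E^*$ satisfy
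\[
\sum_{j=1}^n|\alpha_j|\geq\Bigl\|\sum_{j=1}^n\alpha_j\varphi_j\Bigr\|\geq(1-\delta(n,\eps))\sum_{j=1}^n|\alpha_j|\qquad\forall\alpha_j\in\mathbb C.
\]
Then $E$ contains mutually orthogonal norm-one elements $a_1,\ldots,a_n$ such that the norm-one functionals
\[
\widetilde\varphi_j=\frac{\varphi_jP_2(r(a_j))}{\norm{\varphi_jP_2(r(a_j))}}\in E^*
\]
are mutually orthogonal, and
\[
\varphi_j(a_j)>1-\eps,\qquad\norm{\varphi_j-\widetilde\varphi_j}<\eps\qquad(j=1,\ldots,n).
\]
If $E=W$ is a JBW$^*$-triple and the $\varphi_j$ belong to $W_*$, the same holds with $r(a_j)$ taken in $W$, and then $\widetilde\varphi_j\in W_*$.
\end{theorem}

\begin{proof}
Let $\theta=(\eps/15)^2$ and $\eta=\theta/(300n^2)$. Since $\eta>n\,\delta(n,\eps)$, the functionals in \eqref{eq signs} have norm greater than $n-\eta$, so suitable $z_k$ exist. Proposition \ref{p elements} gives orthogonal $b_j$ in the unit ball with $\re\varphi_j(b_j)\geq1-\theta$. Multiplying them by scalars, we obtain orthogonal norm-one $a_j$ with $\varphi_j(a_j)\geq1-\theta>1-\eps$.

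The functional $\psi_j=\varphi_jP_2(r(a_j))$ agrees with $\varphi_j$ at $a_j$, so $1-\theta\leq\norm{\psi_j}\leq1$. By Lemma \ref{l Peirce}, applied in $E^{**}$ (in $W$ for the last assertion),
\[
\norm{\varphi_j-\widetilde\varphi_j}\leq\norm{\varphi_j-\psi_j}+1-\norm{\psi_j}\leq14\sqrt\theta+\theta<\eps.
\]
The $\widetilde\varphi_j$ are weak$^*$-continuous because the Peirce projections are, and they are orthogonal by \eqref{eq functionals}.
\end{proof}

\noindent
The case of zero error is the result of Friedman and Russo \cite[Lem.\ 2.3]{FriRu87}.

\begin{corollary}\label{c exact}
Norm-one functionals $\varphi_1,\varphi_2$ in the predual of a JBW$^*$-triple $W$ with $\norm{\varphi_1\pm\varphi_2}=2$ are orthogonal.
\end{corollary}

\begin{proof}
Elements of $W_*$ attain their norm, so Proposition \ref{p elements} applies with $\eta=0$. Lemma \ref{l Peirce} gives $\varphi_j=\varphi_jP_2(r(b_j))$, with $r(b_j)$ taken in $W$. Now use \eqref{eq functionals}.
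\end{proof}

\section{Infinite dimensional copies of $\ell_1$}\label{sec 4}\noindent
Both theorems of this section use the following consequence of Lemma \ref{l Peirce}.

\begin{lemma}\label{l many}
If $e_1,\ldots,e_N$ are mutually orthogonal tripotents in a JB$^*$-triple $E$ and $\psi\in E^*$, $\norm\psi\leq1$, then $\sum_k\norm{\psi-\psi P_0(e_k)}^2\leq980$.
\end{lemma}

\begin{proof}
We may assume $\norm\psi=1$. Put $L_k=L(e_k,e_k)$. For all signs $\sigma_k=\pm1$ the operator $\sum\sigma_kL_k=L(\sum\sigma_ke_k,\sum e_k)$ is a contraction. So is $\sum L_k^2$, the average of the squares of these operators. Hence $\sum(I-P_0(e_k))=3\sum L_k-2\sum L_k^2$ has norm at most $5$, and $N=\norm{N\psi}\leq5+\sum\norm{\psi P_0(e_k)}$. By Lemma \ref{l Peirce}, the sum in question is at most $14^2\cdot5$.
\end{proof}

\noindent
The next result is \cite[Th.\ 4.1]{PePf}, under the weaker hypothesis with which it is applied in \cite{PePf2}.

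\begin{theorem}\label{t normal}
Let $W$ be a JBW$^*$-triple and $(\varphi_m)$ a sequence in $W_*$. Suppose that for all $N\in\mathbb N$ and $\rho<1$ some $N$ of its terms span $\ell_1(N)$ $\rho$-isomorphically, as is the case if $(\varphi_m)$ spans $\ell_1$ almost isometrically. Then $\norm{\varphi_{m_n}-\widetilde\varphi_n}\to0$ for some subsequence $(\varphi_{m_n})$ and some mutually orthogonal $\widetilde\varphi_n\in W_*$.
\end{theorem}

\begin{proof}
We construct $m_1<m_2<\cdots$ and, for each $n$, orthogonal norm-one functionals $\psi^n_1,\ldots,\psi^n_n\in W_*$ such that
\begin{equation}\label{eq step}
\norm{\psi^{n+1}_i-\psi^n_i}<2^{-n}\quad(i\leq n),\qquad\norm{\psi^{n+1}_{n+1}-\varphi_{m_{n+1}}}<2^{-n}.
\end{equation}
Start with $m_1=1$ and any norm-one $\psi_1^1$. Given stage $n$, let $\gamma=\frac12\delta(n+1,2^{-n})$ and $N>980n/\gamma^2$. The hypothesis, used for $N+m_n$ terms, yields a set $M$ of $N$ indices beyond $m_n$ to which Theorem \ref{t main} applies with $\eps=\gamma$. We obtain orthogonal tripotents $e_m\in W$ and norm-one functionals $\chi_m=\chi_mP_2(e_m)$ with $\norm{\varphi_m-\chi_m}<\gamma$ for $m\in M$. By Lemma \ref{l many}, summed over $\psi_1^n,\ldots,\psi^n_n$, some $m\in M$ satisfies $\norm{\psi^n_i-\psi^n_iP_0(e_m)}<\gamma$ for all $i\leq n$.

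Let $\psi=\sum\alpha_i\psi^n_i$, so that $\norm\psi=\sum|\alpha_i|$, and let $\beta\in\mathbb C$. Since $W_0(e_m)\perp W_2(e_m)$,
\begin{align*}
\norm{\psi+\beta\varphi_m}&\geq\norm{\psi P_0(e_m)+\beta\chi_m}-\gamma(\norm\psi+|\beta|)\\
&=\norm{\psi P_0(e_m)}+|\beta|-\gamma(\norm\psi+|\beta|)\geq(1-2\gamma)(\norm\psi+|\beta|).
\end{align*}
Thus Theorem \ref{t main} applies to $\psi^n_1,\ldots,\psi^n_n,\varphi_m$ and gives \eqref{eq step} with $m_{n+1}=m$.

By \eqref{eq step} the limits $\widetilde\varphi_i=\lim_n\psi^n_i$ exist, and $\norm{\varphi_{m_i}-\widetilde\varphi_i}\leq2^{2-i}$ for $i\geq2$. They have norm one and satisfy $\norm{\widetilde\varphi_i\pm\widetilde\varphi_j}=2$ for $i\neq j$, so they are orthogonal by Corollary \ref{c exact}.
\end{proof}

\noindent
For non-normal functionals we have to return from $E^{**}$ to $E$. The use of a Bergmann operator for this purpose is taken from \cite{FerPe09}; no estimate of its norm is needed here.

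\begin{lemma}\label{l return}
Let $a$ be a norm-one element of a JB$^*$-triple $E$, let $0<\gamma<1$, and put $a_\gamma=h(a)$, where $h(t)=\max\{t-\gamma,0\}$. Then $\norm{\psi|_{a_\gamma^\perp}}\geq\norm{\psi P_0(r(a))}$ for every $\psi\in E^*$.
\end{lemma}

\begin{proof}
Let $y=g(a)$ with $g(t)=\min\{t/\gamma,1\}$. The operator $B=I-2L(y,y)+Q(y)^2$ on $E^{**}$ is weak$^*$-continuous, maps $E$ into $E$, and is the identity on $E_0^{**}(r(a))$.

Put $u=r(a_\gamma)$. Since $g=1$ wherever $h\neq0$, we have $y=u+b$ with $b\in E^{**}_0(u)$. By the Peirce rules, $B$ vanishes on $E_2^{**}(u)$ and leaves $E_0^{**}(u)$ invariant. For $z\in E^{**}_1(u)$ we have
\[
Q(y)^2z=4\{u,\{u,z,b\},b\}=2\{z,b,b\},
\]
the second equality being \eqref{eq Jordan} for $L(z,u)\{u,b,b\}=0$. As $2L(y,y)z=z+2\{b,b,z\}$, it follows that $Bz=0$. Therefore $B(E)\subseteq E\cap E_0^{**}(u)=a_\gamma^\perp$.

Let $\psi'\in E^*$ be a norm-preserving extension of $\psi|_{a_\gamma^\perp}$. Then $(\psi-\psi')B$ vanishes on $E$, hence on $E^{**}$. So $\psi P_0(r(a))=\psi'P_0(r(a))$, and this has norm at most $\norm{\psi'}$.
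\end{proof}

\noindent
We conclude with \cite[Th.\ 4.2]{PePf}.

\begin{theorem}\label{t nonnormal}
Let $E$ be a JB$^*$-triple, let $(\varphi_m)\subset E^*$ span $\ell_1$ $\rho$-isomorphically, where $0<\rho\leq1$, and let $0<\eps<1$. There are a subsequence $(\varphi_{m_n})$ and mutually orthogonal norm-one $c_n\in E$ with $\varphi_{m_n}(c_n)>\rho(1-\eps)$ for all $n$. They can be chosen so that the restrictions of the $\varphi_{m_n}$ to the closed subtriple $\mathcal C$ generated by the $c_n$ span $\ell_1$ $\rho(1-\eps)$-isomorphically. The subtriple $\mathcal C$ is isometrically triple isomorphic to a commutative C$^*$-algebra.
\end{theorem}

\begin{proof}
We {\sc claim} that for $0<\rho'<\rho$ there are an index $m$ and a norm-one $c\in E$ with $\varphi_m(c)>\rho'$, such that the restrictions to $c^\perp$ of some subsequence of $(\varphi_l)_{l>m}$ span $\ell_1$ $\rho'$-isomorphically.

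Let $N>980/(\rho-\rho')^2$. By James' distortion theorem \cite{James}, there are finite linear combinations $\chi_1,\ldots,\chi_N$ of the $\varphi_l$ which span $\ell_1(N)$ with constant as close to $1$ as we wish. So Theorem \ref{t main} gives orthogonal norm-one $a_1,\ldots,a_N\in E$ with $\chi_k(a_k)>\rho'/\rho$. By Lemma \ref{l many}, for each $l$ there is $k$ with
\[
\norm{\varphi_l-\varphi_lP_0(r(a_k))}<\rho-\rho'.
\]
Fix a $k$ which serves for an infinite set $M$ of indices $l$, and write $a=a_k$. The functionals $\varphi_lP_0(r(a))$, $l\in M$, span $\ell_1$ $\rho'$-isomorphically. By Lemma \ref{l return}, so do the restrictions of these $\varphi_l$ to $a_\gamma^\perp$, for any $\gamma\in(0,1)$. Since $\norm{\chi_k}\leq1$, the moduli of the coefficients of $\chi_k$ sum to at most $1/\rho$, and hence $|\varphi_m(a)|>\rho'$ for some $m$. For small $\gamma$ we still have $|\varphi_m(a_\gamma)|>\rho'$. A suitable scalar multiple $c$ of $a_\gamma$ proves the claim.

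Choose $\rho>\rho_1>\rho_2>\cdots>\rho(1-\eps/2)$ and apply the claim with these constants successively in $E$, $c_1^\perp$, $c_1^\perp\cap c_2^\perp$, and so on. We get $m_1<m_2<\cdots$ and orthogonal norm-one $c_n$ with $\varphi_{m_n}(c_n)>\rho(1-\eps/2)$.

By orthogonality, $\sum_k|\varphi_{m_n}(c_k)|\leq1$ for each $n$. Rosenthal's lemma \cite[Ch.\ VII]{Diestel} says that an infinite non-negative matrix with bounded row sums has infinite principal submatrices whose off-diagonal row sums are uniformly as small as desired. Passing to a subsequence, we may thus assume $\sum_{k\neq n}|\varphi_{m_n}(c_k)|<\rho\eps/2$ for all $n$. Given finitely many scalars $\alpha_n$, take unimodular $\theta_n$ with $\theta_n\alpha_n=|\alpha_n|$. Then $z=\sum\theta_nc_n\in\mathcal C$ has norm one and
\[
\Bigl|\sum\alpha_n\varphi_{m_n}(z)\Bigr|\geq\rho(1-\eps)\sum|\alpha_n|.
\]
Finally, $\mathcal C$ is the $c_0$-sum of the orthogonal subtriples $E_{c_n}$, each of which is of the form $C_0(\Omega)$.
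\end{proof}

\end{document}
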